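\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathcal{S}(G)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Mp}{\operatorname{M}_+}
\newcommand{\ZFS}{\operatorname{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Vertex connectivity and the inverse eigenvalue problem of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

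\begin{document}
\maketitle

\begin{abstract}
A theorem of Lov\'asz, Saks and Schrijver implies that an $m$-connected graph describes a real symmetric matrix having one eigenvalue of multiplicity at least $m$. It is shown that, at the cost of a constant factor in the connectivity, the entire spectrum can be prescribed: if $G$ is a $2^{17}m$-connected graph of order $n$, then every multiset of $n$ real numbers with multiplicities at most $m$ is the spectrum of a matrix that is described by $G$ and has the Strong Spectral Property. Consequently the minimum number of distinct eigenvalues of a $\kappa$-connected graph is $O(n/\kappa)$. Both results are best possible apart from the constant. An example shows that connectivity cannot be replaced by minimum degree in the first result.
\end{abstract}

\section{Introduction}\label{sintro}

The {\em inverse eigenvalue problem of a graph} is to decide which spectra occur among the real symmetric matrices whose nonzero off-diagonal entries lie exactly on the edges of a given graph. Maximum nullity, minimum rank and the zero forcing parameters of \cite{AIM,ZFP} address one part of this problem, namely how large a single multiplicity can be. This paper gives a condition under which all the eigenvalues can be prescribed and all of them can have large multiplicity at once.

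Graphs are finite and simple. Let $G=(V,E)$ have order $n$. The set of neighbors of $v$ is $N(v)$, the minimum degree is $\delta(G)$, and the subgraph induced by $X\subseteq V$ is $G[X]$. A {\em cut} of a connected graph is a set of vertices whose deletion disconnects it. A graph is {\em $k$-connected} if it is connected, has more than $k$ vertices, and has no cut of fewer than $k$ vertices. The submatrix of $A$ with rows in $P$ and columns in $Q$ is $A[P,Q]$.

The set $\SG$ consists of the real symmetric matrices $A=[a_{uv}]$ indexed by $V$ such that, for $u\ne v$, $a_{uv}\neq0$ exactly when $u$ and $v$ are adjacent. The largest nullity of a matrix in $\SG$, which is also the largest multiplicity of an eigenvalue, is $\M(G)$. The largest nullity of a positive semidefinite matrix in $\SG$ is $\Mp(G)$. The least number of distinct eigenvalues of a matrix in $\SG$ is $q(G)$; see \cite{AAC}. The zero forcing number $\ZFS(G)$ is an upper bound for $\M(G)$ \cite{AIM}, and its positive semidefinite variant is an upper bound for $\Mp(G)$ \cite{ZFP}. The classical lower bound is the following.

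\begin{thm}\label{LSS}{\rm\cite{LSS}} If $G$ is $m$-connected, then $\Mp(G)\ge m$.
\end{thm}

Hall \cite{Hall} has recently strengthened this to $\Mp(G)\ge\delta(G)$. Both results control only one eigenvalue.

The main tool for controlling several eigenvalues was introduced in \cite{SSP}. A matrix $A\in\SG$ has the {\em Strong Spectral Property} (SSP) if no nonzero symmetric matrix that vanishes on the diagonal and on the edges of $G$ commutes with $A$.

\begin{thm}\label{SSPfacts}{\rm\cite[Remark 15, Theorems 10 and 34]{SSP}}
\begin{enumerate}
\item[\rm(a)] Any $n$ distinct real numbers form the spectrum of a matrix in $\SG$ with the SSP.
\item[\rm(b)] A spectrum realized with the SSP by a spanning subgraph of $G$ is realized with the SSP by $G$.
\item[\rm(c)] A direct sum of matrices with the SSP and with pairwise disjoint spectra has the SSP.
\end{enumerate}
\end{thm}

These facts give repeated eigenvalues when $G$ contains suitable subgraphs. For example, $q(G)\le\lceil n/2\rceil$ if $G$ is Hamiltonian, and $q(G)\le2t$ if $V$ can be partitioned into $t$ cliques \cite{SSP}. Further constructions come from minor monotonicity, augmentation and matrix liberation \cite{minors,lib}. For an arbitrary $\kappa$-connected graph, Theorem \ref{LSS} gives only $q(G)\le n-\kappa+1$. Our main result is the following.

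\begin{thm}\label{main} Let $m\ge1$ be an integer and let $G$ be a $2^{17}m$-connected graph of order $n$. Every multiset of $n$ real numbers with multiplicities at most $m$ is the spectrum of a matrix in $\SG$ with the SSP.
\end{thm}

\begin{cor}\label{qbound} If $G$ is a $\kappa$-connected graph of order $n$, where $\kappa\ge1$, then $q(G)\le\lceil2^{18}n/\kappa\rceil$.
\end{cor}

The linear dependence in both statements is best possible (Example \ref{band}). No attempt has been made to optimize the constants.

The matrix is built one vertex at a time, and each new vertex brings one eigenvalue with it. The main step is to show that many different assignments of eigenvalues to vertices lead to the same connected manifold of matrices. Each rank condition needed later can then be verified using an assignment chosen for that condition alone. This strategy is modeled on the proof of Theorem \ref{LSS}, which compares different orderings of the vertices.

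In Section \ref{sfam} we study the operation of attaching a vertex with a given eigenvalue. In Section \ref{stower} we introduce towers, which are nested vertex sets of geometrically increasing size, and show that a graph with a tower of height $h$ realizes every spectrum with multiplicities at most $2^h$. In Section \ref{sconn} we construct towers in highly connected graphs and deduce the two results above. Section \ref{sdeg} gives examples and an application to graphs of large minimum degree.

\section{Families of matrices with a prescribed spectrum}\label{sfam}

In this section we establish the properties of attaching a vertex. We use complex symmetric (not Hermitian) matrices, because removing a proper analytic subset does not disconnect a connected complex manifold. All eigenvalues are real, and we return to real matrices in Theorem \ref{towerthm}. The standard facts about analytic sets used here can be found in \cite{Chirka}.

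Fix $G$. For $X\subseteq V$, let $\cP(X)$ be the space of complex symmetric matrices indexed by $X$ whose entries vanish on all pairs of distinct nonadjacent vertices. For a multiset $\Lambda$ of $|X|$ real numbers, let $\cO(\Lambda)$ be the orbit of a diagonal matrix with spectrum $\Lambda$ under complex orthogonal similarity. Its tangent space at $A$ is $\{KA-AK:K^T=-K\}$. The orthogonal complement of this space under the trace form consists of the symmetric matrices that commute with $A$.

Let $\cM(X,\Lambda)$ be the set of $A\in\cP(X)\cap\cO(\Lambda)$ that commute with no nonzero symmetric matrix vanishing on the diagonal and on the edges of $G[X]$. This is the complex form of the SSP with respect to a supergraph (see \cite{lib}). The condition says that $\cP(X)$ and $\cO(\Lambda)$ meet transversally at $A$. Thus $\cM(X,\Lambda)$ is a complex manifold, and its tangent space is the intersection of their tangent spaces.

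\begin{defn} A {\em family on $X$ with spectrum $\Lambda$} is a connected component of $\cM(X,\Lambda)$. A property holds {\em generically} on a family if it holds outside a proper analytic subset. The only family on $\emptyset$ consists of the empty matrix.
\end{defn}

A lower bound on the rank of a matrix depending holomorphically on $A$ holds generically as soon as it holds at one point of the family. Finitely many generic properties can be satisfied simultaneously.

Write $E_\lambda=\ker(A-\lambda I)$, which is zero if $\lambda\notin\Lambda$. The spectral projection $\Pi_\lambda(A)$ onto $E_\lambda$ is a fixed polynomial in $A$ on $\cO(\Lambda)$. A set $D$ of vertices {\em detects} a subspace of $\C^X$ if no nonzero vector of the subspace vanishes on $D\cap X$. That $D$ detects $E_\lambda$, or $E_\lambda+E_\mu$, is a rank condition of the kind just described.

Let $\cV$ be a family on $X$ with spectrum $\Lambda$, let $v\notin X$, and suppose that $N(v)$ detects $E_\lambda$ at $A\in\cV$. Then $A\oplus[\lambda]\in\cM(X\cup\{v\},\Lambda+\lambda)$, where $\Lambda+\lambda$ is $\Lambda$ with one more copy of $\lambda$. Indeed, suppose that
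$\left[\begin{smallmatrix}Y&y\\y^T&0\end{smallmatrix}\right]$
vanishes on the diagonal and on the edges, and commutes with $A\oplus[\lambda]$. Then $Y$ commutes with $A$, and $y\in E_\lambda$ vanishes on $N(v)$, so both are zero.

\begin{defn} Suppose that $N(v)$ detects $E_\lambda$ generically on $\cV$. The matrices $A\in\cV$ at which it does so form a connected set, so the corresponding matrices $A\oplus[\lambda]$ lie in one family. This family is denoted by $\cV[v,\lambda]$, and is obtained by {\em attaching $v$ with label $\lambda$}. If $N(v)$ does not detect $E_\lambda$ generically, then $\cV[v,\lambda]$ is undefined.
\end{defn}

The next observation is a version of the Augmentation Lemma of \cite{minors}.

\begin{obs}\label{curve} Let $N(v)$ detect $E_\lambda$ at $A\in\cV$. Let $b\in\C^X$ be supported on $N(v)$ and satisfy $b^TE_\lambda=0$; equivalently, $b=(A-\lambda I)z$ for some $z$. There is a holomorphic curve in $\cV[v,\lambda]$ of the form
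\[A(\eps)=\begin{bmatrix}A&\eps b\\ \eps b^T&\lambda\end{bmatrix}+O(\eps^2).\]
The restriction to $X$ of the eigenvector $f(\eps)=\Pi_\lambda(A(\eps))e_v$ is $\eps(g-z)+O(\eps^2)$ for some $g\in E_\lambda$.
\end{obs}
\begin{proof} The required derivative lies in $\cP(X\cup\{v\})$ and is a commutator of $A\oplus[\lambda]$ with a skew-symmetric matrix having border $z$. It is therefore tangent to the family. For the last statement, differentiate $(A(\eps)-\lambda I)f(\eps)=0$ at $\eps=0$.
\end{proof}

To control the new eigenvector, define for $R,R'\subseteq X$ and real $x$
\[\tau_x(R,R')=|R|+|R'|-|X|+\rank\,(A-xI)[X\setminus R,X\setminus R'].\]
This number is symmetric in $R$ and $R'$. On passing from $A$ to $A\oplus[\lambda]$ it is unchanged if $\lambda\ne x$, and it decreases by one if $\lambda=x$. Let $Z_x(R)$ be the space of all $z$ such that $(A-xI)z$ is supported on $R$. It has dimension at least $|R|$, and its vectors that vanish on $R'$ form a subspace of dimension $|R|-\tau_x(R,R')$. Hence
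\begin{equation}\label{transfer}
\dim Z_x(R)|_{R'}\ge\tau_x(R,R').
\end{equation}

\begin{lem}\label{detect} Let $\cV[v,\lambda]$ be defined, let $\mu\ne\lambda$, and let $R\subseteq N(v)\cap X$ and $R'\subseteq D\subseteq X$. Suppose that, generically on $\cV$, the set $D$ detects $E_\lambda+E_\mu$ and $\tau_\lambda(R,R')>\dim(E_\lambda+E_\mu)$. Then $D$ detects $E_\lambda+E_\mu$ generically on $\cV[v,\lambda]$.
\end{lem}
\begin{proof} Take a generic $A\in\cV$. By \eqref{transfer}, some $z\in Z_\lambda(R)$ agrees on $R'$ with no vector of $E_\lambda+E_\mu$. Apply Observation \ref{curve} with $b=(A-\lambda I)z$. Choose bases of $E_\lambda$ and $E_\mu$ at $A$, and extend them along the curve using the spectral projections. For small $\eps\ne0$, these vectors and $f(\eps)/\eps$ form a basis of $E_\lambda+E_\mu$ at $A(\eps)$. As $\eps\to0$, their restrictions to $D$ tend to linearly independent vectors. Thus $D$ detects $E_\lambda+E_\mu$ at $A(\eps)$ for all small $\eps\ne0$.
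\end{proof}

Taking for $\mu$ a number that is not an eigenvalue gives the corresponding statement for one eigenspace. Next we compare different ways of attaching two vertices.

\begin{lem}\label{swap} Let $u,v\notin X$ be distinct, and let $\cV[u,\mu]$ and $\cV[v,\lambda]$ be defined. In each of the following cases, both sides of the equation are defined and the equation holds.
\begin{enumerate}
\item[\rm(a)] If $\lambda\ne\mu$, then $\cV[u,\mu][v,\lambda]=\cV[v,\lambda][u,\mu]$.
\item[\rm(b)] If $\lambda=\mu$, and generically $\tau_\lambda(R,R')\ge\dim E_\lambda+2$ for some $R\subseteq N(u)\cap X$ and $R'\subseteq N(v)\cap X$, then $\cV[u,\lambda][v,\lambda]=\cV[v,\lambda][u,\lambda]$.
\item[\rm(c)] If $\lambda\ne\mu$, the vertices $u$ and $v$ are adjacent, and $\lambda,\mu\notin\Lambda$, then $\cV[u,\mu][v,\lambda]=\cV[u,\lambda][v,\mu]$.
\end{enumerate}
\end{lem}
\begin{proof} Take a generic $A\in\cV$ and put $A_0=A\oplus[\mu]\oplus[\lambda]$, with the last two indices $u$ and $v$. In (a), and in (b) when $u$ and $v$ are adjacent, both sides are defined and contain $A_0$.

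For (c), conjugate the last $2\times2$ block of $A_0$ by a rotation through an angle $\theta\in\C$. The resulting matrices lie in $\cP(X\cup\{u,v\})$ and have the same spectrum. At $\theta=0$ and $\theta=\pi/2$ they lie in the two families being compared. Transversality is a rank condition, so it holds outside a discrete set of values of $\theta$. The complement of this set is connected, which proves (c).

It remains to prove (b) for nonadjacent $u$ and $v$. Both sides are defined by Lemma \ref{detect}, and its proof shows that both contain matrices arbitrarily close to $A_0$. Let $\cM=\cM(X\cup\{u,v\},\Lambda+\lambda+\lambda)$, and let $\cM^+$ be the corresponding manifold for the graph obtained by adding the edge $uv$. Then $A_0\in\cM^+$. Let $\varphi$ be the $(u,v)$-entry, regarded as a function on $\cM^+$. Then $\cM$ is the set where $\varphi=0$ and $d\varphi\ne0$.

Every tangent vector at $A_0$ has its last $2\times2$ block equal to zero, so $d\varphi=0$ there. Let $z\in Z_\lambda(R)$ and $b=(A-\lambda I)z$, and let $b'$ be supported on $R'$ with $b'^TE_\lambda=0$. As in Observation \ref{curve}, there is a curve $A(\eps)$ through $A_0$ in $\cM^+$ whose derivative has border $b$ at $u$, border $b'$ at $v$, and zeros elsewhere. The vector $f=\Pi_\lambda(A(\eps))e_u$ satisfies
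\[f_u=1+O(\eps),\qquad f_v=O(\eps),\qquad f|_X=\eps(g-z)+O(\eps^2)\]
with $g\in E_\lambda$. Row $v$ of the equation $(A(\eps)-\lambda I)f=0$ now gives
\[\varphi(A(\eps))=\eps^2\,b'^Tz+O(\eps^3).\]
The expression $b'^Tz$ is a bilinear form in $b$ and $b'$ of rank $\dim Z_\lambda(R)|_{R'}-\dim E_\lambda|_{R'}$, which is at least $2$ by \eqref{transfer}. So the quadratic part of $\varphi$ at $A_0$ has rank at least $4$.

A product of two power series without constant terms has quadratic part of rank at most $2$. Therefore the germ of $\varphi$ at $A_0$ is irreducible. The regular points of an irreducible hypersurface germ form a connected set in suitable arbitrarily small neighborhoods. Hence all points of $\cM$ sufficiently close to $A_0$ lie in one family.
\end{proof}

The last lemma of this section shows that a choice of labels allows a prescribed minor to be kept nonzero. A pair $(P,Q)$ of vertex sets of equal size is {\em viable} if $\det B[P,Q]\ne0$ for some $B\in\cP(V)$. The pair $(\emptyset,\emptyset)$ is viable.

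\begin{lem}\label{minor} Let $v\notin X$, and let $(P,Q)$ be a viable pair of subsets of $X\cup\{v\}$ with $v\in P\cup Q$. There is a viable pair $(P',Q')$, with $P'\subseteq P\setminus\{v\}$ and $Q'\subseteq Q\setminus\{v\}$, that has the following property.

Let $\cV$ be a family on $X$, let $x$ be real, and let four distinct labels be given. Suppose that, generically on $\cV$, $\det(A-xI)[P',Q']\ne0$ and $N(v)$ detects $E_\nu+E_{\nu'}$ for any two of the labels. Then, for one of the labels $\nu$, $\det(A-xI)[P,Q]\ne0$ generically on $\cV[v,\nu]$.
\end{lem}
\begin{proof} Put $P_0=P\setminus\{v\}$ and $Q_0=Q\setminus\{v\}$. If $v\in P\cap Q$ and $(P_0,Q_0)$ is viable, take $(P',Q')=(P_0,Q_0)$. For generic $A$ and any label $\nu\ne x$, the required minor is nonzero at $A\oplus[\nu]$.

Suppose that $v\in P\cap Q$ and $(P_0,Q_0)$ is not viable. For every $B\in\cP(X\cup\{v\})$ with border $b$ at $v$,
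\begin{equation}\label{border}
\det B[P,Q]=\pm\,(b|_{Q_0})^T\adj(B[P_0,Q_0])\,b|_{P_0}.
\end{equation}
So $v$ has neighbors $w\in P_0$ and $w'\in Q_0$ for which $(P',Q')=(P_0\setminus\{w\},Q_0\setminus\{w'\})$ is viable. For generic $A\in\cV$, the matrix $(A-xI)[P_0,Q_0]$ is singular and its $(w,w')$-cofactor is nonzero. Its adjugate is therefore $y'y^T$, where $y_w\ne0$ and $y'_{w'}\ne0$. Extend $y$ and $y'$ by zeros to $X$.

The vector $y$ agrees on $N(v)\cap X$ with a vector of $E_\nu$ for at most one of the four labels, since $N(v)$ detects each sum $E_\nu+E_{\nu'}$. The same holds for $y'$. Choose a label $\nu$ for which neither agreement occurs. There is then a vector $b$ supported on $N(v)$ with $b^TE_\nu=0$, $b^Ty\ne0$ and $b^Ty'\ne0$. Along the curve of Observation \ref{curve}, identity \eqref{border} gives
\[\det(A(\eps)-xI)[P,Q]=\pm\eps^2(b^Ty)(b^Ty')+O(\eps^3),\]
which is not identically zero.

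Finally, suppose that $v$ lies in only one of $P$ and $Q$, say in $P$. Expansion along row $v$ shows that $(P',Q')=(P_0,Q\setminus\{w\})$ is viable for some neighbor $w\in Q$ of $v$. Along the curve the minor is now $\eps\,b^Ty+O(\eps^2)$, where $y$ is a vector of cofactors with $y_w\ne0$. Choose $\nu$ and $b$ as before.
\end{proof}

\section{Towers and the spectra they realize}\label{stower}

In this section we give a combinatorial condition under which all the vertices can be attached. Put $k_\ell=12\cdot2^\ell$.

\begin{defn}\label{tower} Let $S_0\subseteq S_1\subseteq\dots\subseteq S_h=V$ and $s_\ell=|S_\ell|$. For $0\le\ell<h$, let $C_\ell\subseteq S_\ell$ and $T_\ell=S_{\ell+1}\setminus S_\ell$. A vertex is {\em $\ell$-rich} if it has more than $k_\ell$ neighbors in $C_\ell$. These sets form a {\em tower of height $h$} if $G[S_0]$ is connected and the following hold for $0\le\ell<h$.
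\begin{itemize}
\item[(T1)] $G[C_\ell]$ is $k_\ell$-connected.
\item[(T2)] $s_{\ell+1}\ge2s_\ell+4$.
\item[(T3)] For each $v\in T_\ell$ there is an index $j\le\ell$ such that $v$ is $i$-rich for all $j\le i\le\ell$ and, if $\ell\ge1$, such that $2^{-\ell}s_\ell\ge2^{-j}s_j+2$.
\end{itemize}
\end{defn}

Fix a tower. A labeling of $S_\ell$ by real numbers is {\em admissible} if, for every $i\le\ell$, each value occurs at most $2^i$ times on $S_i$. A {\em listing} of $S_\ell$ is an ordering in which every $S_i$ with $i\le\ell$ is an initial segment. A {\em run} on $S_\ell$ consists of an admissible labeling and a listing. Its {\em stages} are the families obtained from the family on $\emptyset$ by attaching the vertices in order, with their labels.

We first record some counting facts. Let $\Lambda$ have $s_\ell$ elements and multiplicities $m_\nu\le2^\ell$, and put $F(t)=\sum_\nu\min\{m_\nu,t\}$. Then $F(2^i)\ge2^{i-\ell}s_\ell$ for $i\le\ell$. By (T2),
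\begin{equation}\label{slack}
F(2^i)\ge s_i+2\qquad(i<\ell).
\end{equation}
If $\ell\ge1$ and $j$ is as in (T3), then also
\begin{equation}\label{room}
F(2^i)\ge s_i+2\cdot2^i\qquad(i\le j).
\end{equation}
Suppose we wish to distribute a multiset over the vertices so that each $\nu$ occurs at most $c_i(\nu)$ times on $S_i$, where $c_i(\nu)$ is nondecreasing in $i$. This can be done greedily, starting with $S_0$, provided that for every $i$ the sum $\sum_\nu\min\{m_\nu,c_i(\nu)\}$ is at least the number of vertices of $S_i$ to be labeled. In particular, \eqref{slack} shows that $\Lambda$ is the multiset of labels of a run.

\begin{prop}\label{ABC} The following hold for $0\le\ell\le h$.
\begin{itemize}
\item[$(A_\ell)$] All stages of a run on $S_\ell$ are defined. The last stage depends only on the multiset $\Lambda$ of labels; denote it by $\cV_\ell(\Lambda)$.
\item[$(B_\ell)$] If $\ell<h$, $x$ is real, and $R,R'\subseteq C_\ell$ have size $k_\ell$, then $\tau_x(R,R')\ge6\cdot2^\ell$ generically on $\cV_\ell(\Lambda)$.
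\item[$(C_\ell)$] If $\ell<h$, $v\in T_\ell$, $w\in V$ and $\lambda\ne\mu$, then $(N(v)\cap S_\ell)\setminus\{w\}$ detects $E_\lambda+E_\mu$ generically on $\cV_\ell(\Lambda)$.
\end{itemize}
\end{prop}
\begin{proof} The proof is by induction on $\ell$. Throughout, rank and detection statements are meant generically.

\medskip\noindent{\em Attaching one level.} We first note that $(A_\ell)$, $(B_\ell)$ and $(C_\ell)$ imply the following, for $\ell<h$.
\begin{itemize}
\item[$(D_\ell)$] Starting from $\cV_\ell(\Lambda)$, attach distinct vertices of $T_\ell$ with any labels that keep all multiplicities at most $2^{\ell+1}$. Every step is defined, and the result does not depend on the order of the steps. At every step, $\tau_x(R,R')\ge4\cdot2^\ell$ for $x,R,R'$ as in $(B_\ell)$. If $D\subseteq S_\ell$ has at least $k_\ell$ vertices in $C_\ell$ and detects $E_\lambda+E_\mu$ at the start, then it does so at every step.
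\end{itemize}
Indeed, $\tau_x$ can decrease only when the label $x$ is attached, and then by at most one, so it remains at least $6\cdot2^\ell-2^{\ell+1}$. Attaching a label other than $\lambda$ and $\mu$ preserves detection of $E_\lambda+E_\mu$. Just before $\lambda$ or $\mu$ is attached, $\dim(E_\lambda+E_\mu)<4\cdot2^\ell$. The vertex being attached is $\ell$-rich, so Lemma \ref{detect} applies. In particular the sets in $(C_\ell)$ keep their detection property, and so the next step is always defined. Consecutive steps commute by Lemma \ref{swap}(a) and (b).

\medskip\noindent{\em Proof of $(A_0)$.} The labels are distinct, so all stages are defined, and the last contains the diagonal matrix of labels. By Lemma \ref{swap}(a) and (c), we may change the listing and exchange the labels of adjacent vertices. Since $G[S_0]$ is connected, these exchanges generate all permutations of the labels.

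\medskip
Now let $\ell<h$, and assume $(A_\ell)$ and all four statements for smaller indices. We prove $(B_\ell)$, $(C_\ell)$ and $(A_{\ell+1})$, in this order.

\medskip\noindent{\em Proof of $(B_\ell)$.} Let $\Lambda_t=\{\nu:m_\nu\ge t\}$ for $1\le t\le2^\ell$. Fix a listing of $S_\ell$ and divide it into consecutive segments of lengths $|\Lambda_1|,|\Lambda_2|,\dots$. By \eqref{slack}, $S_i$ lies in the first $2^i$ segments. Hence every labeling that maps the $t$th segment bijectively to $\Lambda_t$, for all $t$, is admissible. Let $\Omega$ consist of the last three vertices of each segment (the whole segment if it is shorter). Then $|\Omega|\le3\cdot2^\ell$.

By (T1) and Menger's theorem there are $k_\ell$ disjoint paths from $R$ to $R'$, some of which may be single vertices. Let $B\in\cP(S_\ell)$ have entry $1$ on the edges of these paths, entry $1$ on the diagonal at each vertex outside the paths, and zeros elsewhere. With a suitable ordering of rows and columns, $B[S_\ell\setminus R,S_\ell\setminus R']$ is triangular with unit diagonal. Delete the row and column of each diagonal position whose row index or column index is in $\Omega$. This leaves a viable pair $(P,Q)$ with
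\[P\subseteq S_\ell\setminus(R\cup\Omega),\qquad Q\subseteq S_\ell\setminus(R'\cup\Omega),\qquad |P|\ge s_\ell-k_\ell-6\cdot2^\ell.\]

Working backward through the listing, assign a viable pair to every initial segment, beginning with $(P,Q)$. When the vertex being removed belongs to one of the sets in the current pair, pass to the pair given by Lemma \ref{minor}. Otherwise keep the same pair. The process ends with $(\emptyset,\emptyset)$.

Now choose the labels working forward, so that at each stage the assigned minor of $A-xI$ is nonzero. If the next vertex $v$ belongs to neither set of the next pair, give it any unused label of its segment. Otherwise $v\notin\Omega$, so its segment has at least four unused labels. For any two of them, $N(v)$ detects $E_\nu+E_{\nu'}$. This is trivial if $v\in S_0$, because these spaces are zero, and it follows from $(C_i)$ and $(D_i)$ if $v\in T_i$. Lemma \ref{minor} therefore supplies a suitable label.

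By $(A_\ell)$, the last stage of this run is $\cV_\ell(\Lambda)$. Thus $\det(A-xI)[P,Q]\ne0$ on this family, and $\tau_x(R,R')\ge2k_\ell-s_\ell+|P|\ge6\cdot2^\ell$.

\medskip\noindent{\em Proof of $(C_\ell)$.} If $\ell=0$, place those of $\lambda,\mu$ that belong to $\Lambda$ on vertices of $(N(v)\cap S_0)\setminus\{w\}$. The assertion holds at the resulting diagonal matrix.

Let $\ell\ge1$, and take $j$ from (T3). By \eqref{slack} and \eqref{room}, there is a run with labels $\Lambda$ in which neither $\lambda$ nor $\mu$ occurs on $S_j$. At the stage on $S_j$, the space $E_\lambda+E_\mu$ is zero. Apply $(D_i)$ with $D=(N(v)\cap S_i)\setminus\{w\}$, successively for $i=j,\dots,\ell-1$. This proves the assertion at the last stage, which is $\cV_\ell(\Lambda)$.

\medskip\noindent{\em Proof of $(A_{\ell+1})$.} By $(A_\ell)$ and $(D_\ell)$, all stages are defined. The last stage depends only on the multiset of labels on $S_\ell$ and on the labeling of $T_\ell$. We claim that
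\begin{equation}\label{exchange}
\cV_\ell(\Gamma+\mu)[v,\lambda]=\cV_\ell(\Gamma+\lambda)[v,\mu]
\end{equation}
whenever $v\in T_\ell$, $\lambda\ne\mu$, and both $\Gamma+\mu$ and $\Gamma+\lambda$ have $s_\ell$ elements and multiplicities at most $2^\ell$.

Take $j$ from (T3) and a neighbor $u\in C_j$ of $v$. Label $S_\ell\setminus\{u\}$ by $\Gamma$ subject to the following bounds on $S_i$. Each of $\lambda$ and $\mu$ does not occur if $i\le j$, and occurs at most $2^i-1$ times if $i>j$. Every other value occurs at most $2^i$ times. For $\ell=0$ these bounds are automatic. For $\ell\ge1$ they can be met by \eqref{slack} and \eqref{room}, applied to $\Gamma+\mu$.

Giving $u$ either of the labels $\mu$ and $\lambda$ now produces an admissible labeling. Fix a listing, and let $\cU_t$ and $\cU'_t$ be the respective stages after $t$ vertices. Let $u$ be in position $t_0$. We show by induction that
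\begin{equation}\label{passenger}
\cU_t[v,\lambda]=\cU'_t[v,\mu]\qquad(t_0\le t\le s_\ell).
\end{equation}
The left side is defined, because $E_\lambda=0$ on $\cU_t$ for $t\le s_j$, and afterward $N(v)$ continues to detect $E_\lambda$ by $(D_j),\dots,(D_{\ell-1})$. The same reasoning applies to the right side. For $t=t_0$, equation \eqref{passenger} is Lemma \ref{swap}(c).

If the next vertex is $w$, with label $\nu$, then
\[\cU_{t+1}[v,\lambda]=\cU_t[v,\lambda][w,\nu].\]
For $\nu\ne\lambda$ this is Lemma \ref{swap}(a). For $\nu=\lambda$, we have $w\in T_i$ with $j\le i<\ell$. Both $v$ and $w$ are then $i$-rich, and $\dim E_\lambda+2\le4\cdot2^i$, so $(D_i)$ allows us to use Lemma \ref{swap}(b). Likewise $\cU'_{t+1}[v,\mu]=\cU'_t[v,\mu][w,\nu]$. This proves \eqref{passenger}, and hence \eqref{exchange}.

Fix the multiset $\Lambda$ of labels on $S_{\ell+1}$, and let $\Lambda'$ be the part on $S_\ell$. Any vertex of $T_\ell$ can be attached first. So \eqref{exchange} shows that exchanging its label with an element of $\Lambda'$ does not change the last stage, provided the multiplicities in $\Lambda'$ remain at most $2^\ell$. Such exchanges transform $\Lambda'$ into any other possible choice, by repeatedly replacing a value that occurs too often by one that occurs too rarely.

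It remains to permute the labels on $T_\ell$ with $\Lambda'$ fixed. By \eqref{slack} applied to $\Lambda$, some $w\in T_\ell$ has a label $\nu$ that occurs fewer than $2^\ell$ times in $\Lambda'$. Let $v\in T_\ell$ have label $\lambda\ne\nu$.
\begin{itemize}
\item If $\lambda\in\Lambda'$, exchange the label of $w$ for $\lambda$, and then the label of $v$ for $\nu$.
\item If $\lambda\notin\Lambda'$, choose $\mu\in\Lambda'$ with $\mu\ne\nu$, which is possible since $s_\ell>2^\ell$. Exchange the label of $v$ for $\mu$, then that of $w$ for $\lambda$, and then that of $v$ for $\nu$.
\end{itemize}
All these exchanges are permitted, and their effect is to transpose the labels of $v$ and $w$. Repeated transpositions with this copy of $\nu$ generate all permutations of the labels on $T_\ell$.
\end{proof}

\begin{thm}\label{towerthm} If $G$ has a tower of height $h$, then every multiset $\Lambda$ of $n$ real numbers with multiplicities at most $2^h$ is the spectrum of a matrix in $\SG$ with the SSP.
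\end{thm}
\begin{proof} Choose a run on $V$ with labels $\Lambda$. Let $wv$ be an edge with $w$ listed before $v$, and let $\lambda$ be the label of $v$. Just before $v$ is attached, $N(v)\setminus\{w\}$ detects $E_\lambda$ generically. This is trivial for $v\in S_0$, and follows from $(C_i)$ and $(D_i)$ for $v\in T_i$. So Observation \ref{curve} can be applied with $b_w=1$. The $(w,v)$-entry is therefore generically nonzero after $v$ is attached, and remains so at all later stages.

Every stage contains a real matrix. To see this, suppose that a family contains a real matrix. By transversality it has a holomorphic chart there in which real coordinates give real matrices. A holomorphic function that vanishes at all real points of the chart is zero, so the family has real matrices outside any given proper analytic subset. In particular, the next stage contains a real matrix $A\oplus[\lambda]$.

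The same argument gives a real matrix in the last stage with all its edge entries nonzero. It belongs to $\SG$, has spectrum $\Lambda$, and has the SSP by the definition of $\cM(V,\Lambda)$.
\end{proof}

\section{Towers in highly connected graphs}\label{sconn}

In this section we construct a tower. The sets $C_\ell$ are obtained by repeated random halving, keeping additional vertices to preserve connectivity. The first lemma bounds the number of additional vertices, using the standard technique of uncrossing minimum cuts. We need the following result of Chartrand, Kaugars and Lick.

\begin{thm}\label{CKL}{\rm\cite{CKL}} A $k$-connected graph of minimum degree at least $3k/2$ has a vertex whose deletion leaves a $k$-connected graph.
\end{thm}

\begin{lem}\label{cuts} Let $H$ be a $k$-connected graph in which every vertex has at least $7k$ neighbors in a set $W$. Then at most $|W|$ vertices of $H$ belong to cuts of size $k$.
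\end{lem}
\begin{proof} By Theorem \ref{CKL}, some vertex $v_0$ lies in no cut of size $k$. Write $\partial P$ for the set of vertices outside $P$ that have a neighbor in $P$. Call a nonempty set $P$ a {\em fragment} if $|\partial P|=k$ and $v_0\notin P\cup\partial P$. Every cut of size $k$ is $\partial P$ for some fragment $P$.

For any sets $P$ and $Q$, the indicator functions satisfy
\[1_{\partial(P\cap Q)}+1_{\partial(P\cup Q)}\le1_{\partial P}+1_{\partial Q}.\]
If $P$ and $Q$ are intersecting fragments, both sets on the left are cuts, and so have size at least $k$. Equality therefore holds, and $P\cap Q$ and $P\cup Q$ are fragments.

Choose as few fragments as possible whose boundaries cover all vertices in cuts of size $k$, and subject to this maximize $\sum|P|^2$. By the preceding paragraph, any two of them are nested or disjoint. They thus form a rooted forest under inclusion, with the minimal sets as leaves. Each boundary contains a vertex that lies in none of the other boundaries.

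Put $e=|W|/(6k)$. Every fragment contains at least $6k$ vertices of $W$, so there are at most $e$ leaves. Hence at most $2e$ members have a number of children other than one. At most $2e$ members are roots or have a sibling, because following only children downward from such members leads to distinct members of the preceding kind.

Any remaining member $P'$ is the only child of some $P$ and has an only child $P''$. A vertex of $\partial P'\setminus(\partial P\cup\partial P'')$ lies in $P$ and has no neighbor in $P''$. So $P\setminus P''=(P\setminus P')\cup(P'\setminus P'')$ contains at least $6k$ vertices of $W$. Each vertex belongs to at most two such sets $P\setminus P''$, so there are at most $2e$ remaining members. The boundaries therefore cover at most $6ek=|W|$ vertices.
\end{proof}

For the next two results, let $G$ be $\kappa$-connected with $\kappa\ge2^{18}$. Put $d=2^{10}$, and let $r\ge6$ be the largest integer with $d\,2^{r+2}\le\kappa$. Write $n_j=2^{j-r}n$.

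\begin{lem}\label{cores} Let $U\subseteq V$ with $|V\setminus U|\le\kappa/2$. There are sets $C_0\subseteq\dots\subseteq C_r=U$ such that, with $C_i=V$ for $i>r$, the following hold for $0\le j\le r$.
\begin{enumerate}
\item[\rm(a)] $G[C_j]$ is $k_j$-connected and $|C_j|\le4n_j$.
\item[\rm(b)] Every vertex of $C_{j+7}$ has more than $k_j$ neighbors in $C_j$.
\item[\rm(c)] All but at most $4^{-j-2}n$ vertices of $G$ have more than $k_j$ neighbors in $C_j$.
\end{enumerate}
\end{lem}
\begin{proof} Put $d_j=d\,2^j(2-2^{-j/3})$, so that $d_j\ge7k_j$. By downward induction we also construct sets $W_j\subseteq C_j$ with $|W_j|\le(1+2^{-j})n_j$. Call a vertex {\em $j$-good} if it has at least $d_j$ neighbors in $W_j$. We require that all vertices of $C_{j+7}$, and all but at most $4^{-j-2}n$ vertices of $G$, be $j$-good. This implies (b) and (c). Start with $W_r=C_r=U$, which works because $\kappa/2\ge d_r$.

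Let $j<r$. Form $W'$ by keeping each vertex of $W_{j+1}$ independently with probability $1/2$. A $(j+1)$-good vertex {\em fails} if it has fewer than $d_j$ neighbors in $W'$. We have $d_{j+1}/2-d_j\ge d\,2^{2j/3}/5$. By Hoeffding's inequality, a sum of $t$ independent fair $0$--$1$ variables falls $a$ or more below its mean with probability at most $\exp(-2a^2/t)$. Applied to $\lceil d_{j+1}\rceil\le d\,2^{j+2}$ neighbors, it shows that a given vertex fails with probability at most
\[\exp(-d\,2^{j/3}/50)\le\exp(-20-4j)\le2^{-22-3j}.\]

Obtain $W_j$ from $W'$ by adding, for each failing vertex of $C_{j+7}$, exactly $\lceil d_j\rceil\le2^{j+11}$ of its neighbors in $W_{j+1}$. All vertices of $C_{j+7}$ are $(j+1)$-good, so they are now $j$-good. Let $f$ be the total number of failing vertices. Since $|C_{j+7}|\le2^9n_j$, the expectation of $|W_j|/n_j+4^{j+3}f/n$ is at most
\[1+2^{-j-1}+2^{-22-3j}(2^{j+20}+4^{j+3})\le1+2^{-j}.\]
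Fix an outcome in which this quantity is at most $1+2^{-j}$. Then $W_j$ has the required size, and the number of vertices that are not $j$-good is at most $4^{-j-3}n+f\le4^{-j-2}n$.

Let $C_j$ be a minimal set with $W_j\subseteq C_j\subseteq C_{j+1}$ that induces a $k_j$-connected graph. Every vertex of $C_j\setminus W_j$ lies in a cut of $G[C_j]$ of size $k_j$. Lemma \ref{cuts} gives $|C_j|\le2|W_j|\le4n_j$.
\end{proof}

\begin{prop}\label{exists} The graph $G$ has a tower of height $h=r-4$.
\end{prop}
\begin{proof} Let $p$ be the least positive integer with $4^p\ge n/\kappa$. We choose $C_0,\dots,C_{h-1}$ in order. For $\ell\le p+1$, take the sets $C_\ell$ from one application of Lemma \ref{cores} with $U=V$. For $\ell>p+1$, let $U_\ell$ be the set of vertices that are $i$-rich for all $p\le i<\ell$. By Lemma \ref{cores}(c),
\[|V\setminus U_\ell|\le n\sum_{i\ge p}4^{-i-2}\le\kappa/12.\]
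Apply the lemma anew with $U=U_\ell$, and keep only the set with index $\ell$ as $C_\ell$. Since $(h-2)+7>r$, every vertex is $(h-2)$-rich and $(h-1)$-rich. Moreover, at least $11n/12$ vertices are $\ell$-rich for all $\ell<h$; call these vertices {\em spare}.

Put $L=\lceil8n_0\rceil$, $s_h=n$, and
\[s_\ell=2^\ell\bigl(L+2\min\{\ell,p+1\}\bigr)-4\quad(\ell\le h-2),\qquad s_{h-1}=2^{h-1}(L+2p+4)-4.\]
Since $p\le n/\kappa$ and $n_0\ge2^{12}n/\kappa$, we have $L+2p+4\le16n_0=2^{-h}n$. Thus (T2) holds for all $\ell<h$. In addition, $2^{-\ell}s_\ell\ge2^{-(\ell-1)}s_{\ell-1}+2$ whenever $1\le\ell<h$ and either $\ell\le p+1$ or $\ell=h-1$.

Put $S_{-1}=\emptyset$. We have $s_0\ge4n_0\ge|C_0|$, and $s_\ell-s_{\ell-1}\ge2^{\ell-1}L\ge|C_\ell|$ for $1\le\ell<h$. So for $\ell<h$ we can enlarge $S_{\ell-1}\cup C_\ell$ to a set $S_\ell$ of size $s_\ell$ by adding spare vertices. There are enough of these, since $s_\ell\le n/2$. Put $S_h=V$. The graph $G[S_0]$ is connected, and (T1) holds by construction.

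To verify (T3), let $v\in T_\ell$. If $\ell=h-1$, take $j=h-2$. Otherwise $v$ is spare or belongs to $C_{\ell+1}$. If $\ell\le p$, take $j=\max\{\ell-1,0\}$ and use Lemma \ref{cores}(b). If $\ell>p$, take $j=p$ and use $C_{\ell+1}\subseteq U_{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{qbound}] The case $m=1$ is Theorem \ref{SSPfacts}(a), which holds for every graph. For $m\ge2$, apply Proposition \ref{exists} with $\kappa=2^{17}m$. The choice of $r$ gives $2^{r+13}>\kappa$, so $2^h>m$, and Theorem \ref{towerthm} proves Theorem \ref{main}.

For the corollary, take $m=\max\{1,\lfloor2^{-17}\kappa\rfloor\}\ge2^{-18}\kappa$, and choose a spectrum with $\lceil n/m\rceil$ distinct values and multiplicities at most $m$.
\end{proof}

\section{Connectivity versus minimum degree}\label{sdeg}

We conclude by examining the hypothesis of Theorem \ref{main}. First, zero forcing shows that its order of magnitude is correct for all values of $n$ and $\kappa$.

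\begin{ex}\label{band} For $n>\kappa$, let $G$ have vertices $1,\dots,n$, with $i$ and $j$ adjacent when $0<|i-j|\le\kappa$. This graph is $\kappa$-connected, and $\{1,\dots,\kappa\}$ is a zero forcing set: an eigenvector that vanishes there vanishes successively at $\kappa+1,\dots,n$. Hence $\M(G)\le\kappa$ and $q(G)\ge n/\kappa$.
\end{ex}

Next, Theorem \ref{main} fails if $G$ is only assumed to be connected with minimum degree at least $tm$, however large the constant $t$ may be.

\begin{ex}\label{bridge} Let $t\ge1$ be an integer and let $m>4t+4$ be even. Let $G$ consist of two disjoint cliques of order $(t+\frac12)m$ joined by one edge, so that $\delta(G)\ge tm$. Suppose that $A\in\SG$ has the SSP and has $2t+1$ distinct eigenvalues, each of multiplicity $m$.

In each eigenspace, the vectors that vanish at both ends of the joining edge form a subspace of dimension at least $m-2$. This subspace is the direct sum of two subspaces, one supported on each clique. If these contained nonzero vectors $f$ and $g$, respectively, then $fg^T+gf^T$ would contradict the SSP. So each eigenvalue has $m-2$ independent eigenvectors supported on a single clique. For at least $t+1$ eigenvalues the clique is the same. This gives $(t+1)(m-2)\le(t+\frac12)m$, contrary to $m>4t+4$.
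\end{ex}

Nevertheless, the theorem shows that $q(G)$ is bounded whenever the minimum degree is a fixed positive proportion of the order.

\begin{cor}\label{dense} If $G$ has order $n$ and minimum degree $\delta\ge1$, then $q(G)\le2^{21}(n/\delta)^2$.
\end{cor}
\begin{proof} Put $k=\lceil\delta^2/(4n)\rceil$. As long as some component has a cut of fewer than $k$ vertices, delete that cut. After $t\le2n/\delta$ steps, fewer than $\delta/2$ vertices have been deleted. There are then at least $t+1$ components, each with more than $\delta/2+1$ vertices, so $t+1<2n/\delta$. Hence the process stops with fewer than $2n/\delta$ components, all $k$-connected, and fewer than $\delta/2$ deleted vertices.

Each deleted vertex has at least $k$ neighbors in one of the components, and adding it to that component preserves $k$-connectivity. Thus $V$ is partitioned into sets $V_i$ that induce $k$-connected graphs. As in the proof of Corollary \ref{qbound}, each $G[V_i]$ describes a matrix with the SSP and at most $2^{19}|V_i|/k$ distinct eigenvalues, and the spectra can be chosen disjoint. By Theorem \ref{SSPfacts}(b) and (c), $q(G)\le2^{19}n/k\le2^{21}(n/\delta)^2$.
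\end{proof}

Example \ref{bridge} does not exclude a linear bound on $q(G)$, which we have not been able to prove.

\begin{quest} Is there an absolute constant $c$ such that $q(G)\le c\,n/\delta(G)$ for every graph $G$ of order $n$ without isolated vertices?
\end{quest}

\end{document}
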